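\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.}~}{~~$\Box$\par\medskip}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\oC}{\omega\mathbf{Cat}}
\newcommand{\dC}{d\mathbf{Cat}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}[2]{\langle #1,#2\rangle}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\RRa}{\Rrightarrow}

\title{On the classes of polygraphs over which\\ strict $\omega$-categories are monadic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strict $\omega$-categories are monadic over the category of all polygraphs, and also over positive, source-positive and many-to-one polygraphs. We derive this from a necessary and sufficient condition for monadicity over a full subcategory of polygraphs. The condition may fail even when the subcategory contains all globular sets. We list all the classes of polygraphs over which $2$-categories are monadic, and we show that from dimension $3$ on the question is undecidable.
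\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study the categories of polygraphs from which strict $\omega$-categories can be recovered as algebras. Zawadowski \cite{Z1}, using an argument of Harnik, proved that $\oC$ is monadic over positive-to-one polygraphs. He recorded the same question for all polygraphs as open. He also asked for which full subcategories $\cX$ of polygraphs the functor $\cX\to\oC$ has a monadic right adjoint. We answer the first question affirmatively. For the second we give an exact criterion, and we show that it cannot be made effective.

Let $2\leq d\leq\omega$. A {\em class} is a set of shapes of generators, closed under boundaries. We call it {\em monadic} if strict $d$-categories are monadic over the $d$-polygraphs whose generators have these shapes. Our results are as follows.
\begin{enumerate}
\item The class of all polygraphs is monadic, and so is every class with two simple closure properties (Theorem \ref{compress}). This includes the positive, source-positive and many-to-one polygraphs, as well as the class treated in \cite{Z1}.
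\item Theorem \ref{criterion} characterizes monadicity over an arbitrary full subcategory. A class containing the globes is monadic iff the nerve of every $d$-category is generated, under substitution, by its globular part (Corollary \ref{globcrit}).
\item For $d=2$ the monadic classes are given by an explicit list (Theorem \ref{dim2}).
\item For $3\leq d\leq\omega$ no algorithm decides whether the globes together with finitely many given shapes form a monadic class (Theorem \ref{undec}).
\end{enumerate}
For subcategories that do not contain the globes, one condition in Theorem \ref{criterion} is categorical rather than combinatorial. We make it explicit only for classes, and only when $d=2$.

\subsection*{Shapes and values}

The nerve $NC$ of $C$ lists each cell once for every way of presenting its boundary. For example, a $2$-cell $z:fg\Ra hk$ occurs as a generator from the edge $(fg)$ to the edge $(hk)$, and again as a generator from the path $(f,g)$ to the path $(h,k)$. The first occurrence is globular. Monadicity says that in any algebra the globular generators determine all the others. In our example the second occurrence is obtained by evaluating
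\[ (f,g)\Longrightarrow (fg)\stackrel{z}{\Longrightarrow}(hk)\Longrightarrow (h,k), \]
where the two outer generators stand for identities.

This works only if there are enough shapes. When the only $2$-dimensional shapes are $1\Ra 1$ and $0\Ra 2$, an edge can never be split in two, and monadicity fails. In dimension $3$, whether the auxiliary generators can be used at all becomes a question about rewriting. This is the source of the undecidability.

\subsection*{Earlier work}

Monadicity of $2$-categories over all $2$-polygraphs is due to Street \cite{S}. The statement for all polygraphs in higher dimensions has been published twice. As explained in \cite{Me}, the proof of Batanin \cite{Ba} uses that polygraphs form a presheaf category, which is false \cite{MZ2}. The proof of M\'etayer \cite{Me} rests on a lifting lemma, to which we give a counterexample at the end of Section \ref{sec-compress}. The existence of gaps in both proofs was suggested by Zawadowski \cite{Z2}, who also suggested that the statement itself might fail.

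The comparison with globular sets in Section \ref{sec-criterion} is in the spirit of \cite{Ba} and \cite{Me}. The idea of making a cell globular one dimension at a time, by whiskering with generators that stand for identities, is Harnik's; see \cite[Section 14]{Z1}. We carry it out inside a nerve. In this way we do not need cells to be represented by universal pasting diagrams, and such diagrams do not exist for general polygraphs. The notion of a class is due to Henry \cite{He}.

\subsection*{The content}

Section \ref{sec-classes} describes classes and their nerves. Section \ref{sec-criterion} contains the criterion and the Substitution Lemma, which is our main tool. The next three sections apply them. Section \ref{sec-compress} treats all polygraphs and the usual classes, Section \ref{sec-two} the shapes of dimension $2$, and Section \ref{sec-three} the undecidability. The Appendix recalls the definition of polygraphs and the facts (F1)--(F3) about them that we use.

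Our undecidability proof uses generators whose source and target are identities. This leaves the following question.

\vskip 2mm
{\bf Problem.} Is monadicity decidable for the classes generated by the globes and finitely many positive shapes?

\section{Classes of polygraphs and their nerves}\label{sec-classes}

We fix $2\leq d\leq\omega$. We write $\dC$ for the category of strict $d$-categories, $\Poly$ for the category of $d$-polygraphs, and $X^*$ for the $d$-category generated by a polygraph $X$. Dimensions of cells are finite and at most $d$. The $k$-source and $k$-target of a cell $x$ are $s_kx$ and $t_kx$; for those of codimension one we write $sx$ and $tx$. The composite $x*_ky$ is defined when $t_kx=s_ky$. In a composite, a cell of lower dimension stands for its iterated identity.

The terminal polygraph $\cT$ has one $0$-generator, and one $n$-generator $\sh{x}{y}$ for each pair of parallel $(n-1)$-cells of $\cT^*$. The {\em shape} $|x|$ of a cell $x$ of $X^*$ is its image in $\cT^*$. A {\em class} is a subpolygraph $J\subseteq\cT$. We denote by $\Poly_J$ the full subcategory of polygraphs whose generators have their shapes in $J$. A polygraph that maps to an object of $\Poly_J$ lies in $\Poly_J$. Monomorphisms, equalizers and colimits in $\Poly_J$ are therefore those of $\Poly$.

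The functor $(-)^*:\Poly_J\to\dC$ has a right adjoint $N$, the {\em nerve}. For non-empty $J$, the polygraph $NC$ and the counit $\ve:(NC)^*\to C$ are built by induction. The $0$-generators are the objects of $C$. The $n$-generators are the triples
\[ p=(z,x,y) \]
such that $x,y$ are parallel $(n-1)$-cells of $(NC)^*$, $\sh{|x|}{|y|}\in J$, and $z:\ve x\to\ve y$ is an $n$-cell of $C$. We put $sp=x$, $tp=y$ and $\ve p=z$. The transpose $f^\sharp:X\to NC$ of a $d$-functor $f:X^*\to C$ sends a generator $q$ to $(fq,\,(f^\sharp)^*sq,\,(f^\sharp)^*tq)$. We say that $J$ is {\em monadic} if $N$ is.

\vskip 2mm
{\em Some notions and notation.}
\begin{enumerate}
\item We call $\ve x$ the {\em value} of a cell $x$ of $(NC)^*$. The cell $x$ is {\em thin} if its value is an identity.
\item A generator is {\em globular} if all its iterated sources and targets are generators. By (F3), this depends only on its shape. Globular sets are the polygraphs all of whose generators are globular.
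\item $J$ {\em contains the globes} if it contains all globular generators of $\cT$. In that case every cell $z$ of $C$ is the value of exactly one globular generator of the same dimension, namely $[z]=(z,[sz],[tz])$.
\item $D_n$ is the free $d$-category on one $n$-cell. We identify $n$-cells of $C$ with $d$-functors $D_n\to C$. Note that $D_0$ is terminal and $ND_0=J$.
\end{enumerate}

\section{A criterion for monadicity}\label{sec-criterion}

A {\em globular sum} is the colimit of a zigzag
\[ D_{n_0}\leftarrow D_{k_1}\to D_{n_1}\leftarrow\cdots\to D_{n_l} \]
with $k_i<n_{i-1},n_i$, in which the left-pointing maps are target inclusions and the right-pointing maps are source inclusions. Let $\Theta$ be the full subcategory of $\dC$ on the globular sums. We use the nerve theorem \cite{MZ1}, \cite{Be}, \cite{BMW}: {\em the functor $C\mapsto\dC(-,C)$ is an equivalence from $\dC$ to the category of presheaves on $\Theta$ that take globular sums to limits.}

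Let $\cX$ be any full subcategory of $\Poly$ for which $(-)^*:\cX\to\dC$ has a right adjoint $N$. Let $T$ be the induced monad on $\cX$, $\Alg$ its category of algebras, and $K:\dC\to\Alg$ the comparison functor. Thus $K(X^*)$ is the free algebra on $X$. A {\em subalgebra} is a morphism of algebras that is a monomorphism in $\cX$. We have

\begin{theorem}\label{criterion}
The functor $N:\dC\to\cX$ is monadic iff the following three conditions hold.
\begin{enumerate}
\item Every $D_n$ is a retract of $X^*$ for some $X$ in $\cX$.
\item $K$ preserves globular sums.
\item For every $C$, the maps $Kc:KD_n\to KC$, where $c$ ranges over all cells of $C$, are jointly epic in $\Alg$ and do not all factor through one proper subalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $K$ is an equivalence. Then 2 is clear, and 3 holds because the maps $c:D_n\to C$ are jointly surjective. Suppose that the counit $(ND_n)^*\to D_n$ misses the top cell. Then it factors through the boundary $i:\partial D_n\to D_n$. Hence $Ni$ is a split epimorphism as well as a monomorphism, so it is invertible. This is impossible, as $N$ reflects isomorphisms. So the top cell has a preimage, which is a section of the counit. This gives 1.

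Now assume 1--3. The map
\[ K:\dC(Z,C)\longrightarrow\Alg(KZ,KC) \]
is bijective for $Z=X^*$, by adjunction. By 1 it is bijective for $Z=D_n$, and then by 2 for all $Z$ in $\Theta$. For any algebra $P$, the presheaf $\Alg(K-,P)$ on $\Theta$ takes globular sums to limits, again by 2. The nerve theorem gives a functor $V:\Alg\to\dC$ with natural bijections
\[ \Alg(KZ,P)\cong\dC(Z,VP),\qquad h\mapsto h^\flat, \]
for $Z$ in $\Theta$. Moreover $VK\cong 1$. We identify $VKC$ with $C$, so that $(Kc)^\flat=c$. It remains to show that $KV\cong 1$.

Let $P$ be an algebra. Its structure map $\alpha:K(P^*)\to P$ is the coequalizer in $\Alg$ of $K(\alpha^*)$ and $K(\ve_{P^*})$. So $e=V\alpha:P^*\to VP$ coequalizes $\alpha^*$ and $\ve_{P^*}$. Hence there is a unique algebra map
\[ m:P\longrightarrow KVP\qquad\mbox{with}\qquad m\circ\alpha=Ke, \]
and it is natural in $P$.

Let $h:KD_n\to P$ be an algebra map. Since $\alpha$ is a split epimorphism in $\cX$ and $KD_n$ is a retract of a free algebra, $h$ lifts through $\alpha$. Thus $h=\alpha\circ Kc$ for a cell $c$ of $P^*$. Then $h^\flat=e\circ c$, and so $m\circ h=K(h^\flat)$. It follows that composition with $m$ is a bijection
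\begin{equation}\label{bij}
\Alg(KD_n,P)\cong\Alg(KD_n,KVP).
\end{equation}

We show that $m$ is a monomorphism in $\cX$. Let $u,v:X\to P$ satisfy $mu=mv$. Their extensions $\bar u,\bar v:K(X^*)\to P$ satisfy $m\bar u=m\bar v$. By the injectivity of (\ref{bij}), $\bar u\circ Kc=\bar v\circ Kc$ for every cell $c$ of $X^*$. By 3, $\bar u=\bar v$, and so $u=v$.

Thus $m$ is a subalgebra. By the surjectivity of (\ref{bij}), all the maps $Kc:KD_n\to KVP$ factor through it. By 3, $m$ is invertible.
\end{proof}

From now on $\cX=\Poly_J$ for a class $J$. We call a subpolygraph $Q\subseteq NC$ {\em closed} if, for every $X$ in $\Poly_J$ and every $d$-functor $\varphi:X^*\to Q^*$, the map $(\ve\varphi)^\sharp:X\to NC$ lands in $Q$. We call $Q$ {\em saturated} if it is closed and contains the image of $Nc:ND_n\to NC$ for every cell $c$ of $C$.

\begin{lemma}\label{sat}
Let $J$ be a class.
\begin{enumerate}
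\item Condition 3 of Theorem \ref{criterion} holds iff, for every $C$, the only saturated subpolygraph of $NC$ is $NC$ itself.
\item If $J$ contains the globes, then conditions 1 and 2 of Theorem \ref{criterion} hold, and a closed subpolygraph is saturated iff it contains all globular generators.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad 1. A subpolygraph $Q$ is a subalgebra iff the map $N(Q^*)\to NC$ induced by $\ve:Q^*\to C$ lands in $Q$. Every $(\ve\varphi)^\sharp$ factors through this map, and the map itself is of that form, with $X=N(Q^*)$. So the subalgebras are the closed subpolygraphs. The equalizer of two algebra maps is a subalgebra, so the first half of condition 3 follows from the second.

Ad 2. Globes are free on globular sets, and globular sums are images under $(-)^*$ of colimits in $\Poly_J$. The functor $X\mapsto K(X^*)$ is a left adjoint. This gives conditions 1 and 2. The image of $Nc$ contains $[c]$. Conversely, if $[c]\in Q$, then $Nc$ is the transpose of the composite
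\[ (ND_n)^*\stackrel{\ve}{\longrightarrow}D_n\stackrel{[c]}{\longrightarrow}Q^*\stackrel{\ve}{\longrightarrow}C. \]
So it lands in $Q$ when $Q$ is closed.
\end{proof}

\begin{corollary}\label{globcrit}
A class containing the globes is monadic iff, for every $C$, the only closed subpolygraph of $NC$ containing all globular generators is $NC$ itself. $~~\Box$
\end{corollary}

We shall use closedness in the following form.

\begin{lemma}[Substitution Lemma]\label{subst}
Let $Q\subseteq NC$ be closed and let $p=(z,x,y)$ be an $n$-generator of $NC$, $n\geq 1$. Suppose that we are given
\begin{enumerate}
\item a polygraph $B$ of dimension less than $n$, a morphism $\pi:B\to NC$, and parallel $(n-1)$-cells $x_0,y_0$ of $B^*$ with $\pi^*x_0=x$ and $\pi^*y_0=y$;
\item a $d$-functor $\sigma:B^*\to Q^*$ with $\ve\sigma=\ve\pi^*$;
\item an $n$-cell $w:\sigma x_0\to\sigma y_0$ of $Q^*$ with value $z$.
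\end{enumerate}
Then $p\in Q$.
\end{lemma}

\begin{proof}
Let $X$ be $B$ with one new generator $q:x_0\to y_0$. Extend $\pi$ to $X$ by $\pi q=p$; in particular, $X$ is in $\Poly_J$. Extend $\sigma$ to $X^*$ by $\sigma q=w$. Then $\ve\sigma=\ve\pi^*$ holds on $X^*$, that is, $\pi=(\ve\sigma)^\sharp$. So $\pi$ lands in $Q$.
\end{proof}

\section{Monadicity over all polygraphs}\label{sec-compress}

For each $k$-cell $x$ of $\cT^*$ there is exactly one $k$-generator of $\cT$ parallel to $x$. A non-empty class $J$ is {\em compressible} if
\begin{description}
\item[(C1)] whenever $\sh{x}{y}\in J$ and $g$ is the generator parallel to $x$ and $y$, both $\sh{x}{g}$ and $\sh{g}{y}$ are in $J$;
\item[(C2)] whenever $g\in J$ has dimension less than $d$, $\sh{g}{g}$ is in $J$.
\end{description}
In (C1) it follows that $g\in J$. By (C2), a compressible class contains the globes.

\begin{theorem}\label{compress}
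Every compressible class is monadic.
\end{theorem}

\begin{proof}
Let $S=NC$, and let $Q\subseteq S$ be closed and contain all globular generators. By Corollary \ref{globcrit} we have to show that $Q=S$. We use induction on the dimension $n$ of a generator. All $0$-generators are globular. So let $n\geq 1$ and assume that $S_{<n}\subseteq Q$.

For $0\leq k\leq n$, call an $n$-generator $p$ {\em $k$-globular} if $s_ip$ and $t_ip$ are generators for all $k\leq i<n$. The $0$-globular generators are globular, and every $n$-generator is $n$-globular. So it is enough to assume that $k<n$ and that all $k$-globular $n$-generators are in $Q$, and to show that a $(k+1)$-globular $n$-generator $p$ is in $Q$. Put
\[ z=\ve p,\qquad a=s_kp,\qquad b=t_kp. \]

{\em The auxiliary generators.} The cell $s_{k+1}p$, which is $p$ itself if $k+1=n$, is a generator from $a$ to $b$. Hence $\sh{|a|}{|b|}\in J$. Let $g$ be the generator of $\cT$ parallel to $|a|$. By (C1), $S$ has $k$-generators
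\[ \bar a=(\ve a,sa,ta),\qquad \bar b=(\ve b,sa,ta) \]
of shape $g$ (for $k=0$ we put $\bar a=a$, $\bar b=b$), and it has thin $(k+1)$-generators
\[ u=(1_{\ve a},a,\bar a),\qquad v=(1_{\ve b},\bar b,b). \]
We claim that $u,v\in Q$. If $k+1<n$, this holds by assumption. If $k+1=n$, let $B$ be $S_{<n}$ with a new $k$-generator $a'$ parallel to $a$. Let $\pi$ and $\sigma$ be the inclusions on $S_{<n}$, with $\pi a'=\bar a$ and $\sigma a'=a$. Lemma \ref{subst}, with $x_0=a$, $y_0=a'$ and $w=1_a$, gives $u\in Q$. The argument for $v$ is symmetric.

{\em A $k$-globular generator with value $z$.} Put $a_k=\bar a$ and $b_k=\bar b$. For $k<i<n$ put
\[ a_i=(s_iz,a_{i-1},b_{i-1}),\qquad b_i=(t_iz,a_{i-1},b_{i-1}), \]
and let $p'=(z,a_{n-1},b_{n-1})$. The shapes of these triples are obtained from $g$ by iterating $h\mapsto\sh{h}{h}$. So they are generators of $S$, by (C2). Since $p'$ is $k$-globular, $p'\in Q$. Therefore
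\[ w=u*_kp'*_kv \]
is an $n$-cell of $Q^*$. It has $s_kw=a$ and $t_kw=b$. As $u$ and $v$ are thin, $\ve w=z$.

{\em Recovering $p$.} Put $a'_k=a$ and $b'_k=b$. Let $B$ be $S_{\leq k}$ with new generators $a'_i,b'_i:a'_{i-1}\to b'_{i-1}$ for $k<i<n$. Let $\pi$ and $\sigma$ be the inclusions on $S_{\leq k}$, and put
\[ \pi a'_i=s_ip,\quad \pi b'_i=t_ip,\qquad \sigma a'_i=s_iw,\quad \sigma b'_i=t_iw. \]
Since $p$ is $(k+1)$-globular, $\pi$ is a morphism of polygraphs. Since $\ve p=\ve w$, we have $\ve\sigma=\ve\pi^*$. Lemma \ref{subst}, with $x_0=a'_{n-1}$ and $y_0=b'_{n-1}$, gives $p\in Q$.
\end{proof}

A polygraph is {\em source-positive} if no generator has an identity as its source, and {\em target-positive} in the dual case. It is {\em positive} if it is both. It is {\em many-to-one} if the target of each generator of positive dimension is a generator, and {\em positive-to-one} if it is also source-positive. By (F3), each of these conditions defines a class.

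\begin{corollary}\label{all}
For every $2\leq d\leq\omega$, the category $\dC$ is monadic over the category of all $d$-polygraphs. It is also monadic over the source-positive, target-positive, positive, many-to-one and positive-to-one $d$-polygraphs.
\end{corollary}

\begin{proof}
Condition (C2) is clear in every case, and (C1) is clear for $\cT$. In the many-to-one case $g=y$, so (C1) asks only for the shapes $\sh{x}{y}$ and $\sh{y}{y}$.

In the source-positive case neither $x$ nor $g$ is an identity, so we only have to check that $g\in J$. This is clear if $x$ has dimension $k\leq 1$. Otherwise we need $sg=sx$ not to be an identity. By (F2), $x$ is a composite whose first factor is a whiskered $k$-generator $h$. The cell $sh$ contains a $(k-1)$-generator, and hence so does $sx$.

The target-positive case is dual. The two remaining classes are intersections of these, and intersections of compressible classes are compressible.
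\end{proof}

{\em Remarks.}
\begin{enumerate}
\item Many-to-one polygraphs are equivalent to opetopic sets \cite{HMZ}, \cite{HT}. So $\oC$ is monadic over opetopic sets, with empty domains allowed. Source-positive and positive polygraphs also form presheaf categories \cite{He}.
\item The lifting lemma of \cite{Me} (Lemma 2 in the arXiv version) concerns $J=\cT$. It states that for every map $\alpha:C\to D$ of underlying globular sets there is a morphism $\bar\alpha:NC\to ND$ with $\ve\circ\bar\alpha^*=\alpha\circ\ve$ on all cells. Let $C$ be terminal, and let $D$ be the group $\mathbb{Z}/2$, seen as an $\omega$-category with one object. Let $\alpha$ send the $1$-cell of $C$ to the non-trivial element $\tau$, and the higher cells to the identities on $\tau$. Then $\alpha\circ\ve$ sends the empty path to $\tau$, whereas any $\omega$-functor sends it to an identity. So $\bar\alpha$ does not exist.
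\end{enumerate}

\section{Shapes of dimension two}\label{sec-two}

The $1$-cells of $\cT^*$ are the natural numbers, so the $2$-generators of $\cT$ are $A_{m,n}=\sh{m}{n}$ for $m,n\geq 0$. For a class $J$ let $\Sigma(J)=\{(m,n):A_{m,n}\in J\}$. A set $\Sigma$ of pairs is {\em admissible} if it satisfies the following conditions.
\begin{description}
\item[(A1)] $\Sigma$ contains some $(m,n)$ with $m,n\geq 1$.
\item[(A2)] If $(0,0)\in\Sigma$, then $\Sigma$ contains some $(0,n)$ and some $(m,0)$ with $m,n\geq 1$.
\item[(A3)] If $\Sigma$ contains some $(0,n)$ with $n\geq 2$, then it contains some $(m',n')$ with $m'\geq 1$, $n'\geq 2$.
\item[(A4)] If $\Sigma$ contains some $(m,0)$ with $m\geq 2$, then it contains some $(m',n')$ with $m'\geq 2$, $n'\geq 1$.
\end{description}

\begin{lemma}\label{low}
If $\Sigma=\Sigma(J)$ is admissible, then every saturated $Q\subseteq NC$ contains all generators of dimension at most $2$.
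\end{lemma}

\begin{proof}
The vertices and edges of $NC$ are the $0$- and $1$-cells of $C$, and they lie in $Q$ by saturation. We write paths as lists $(f_1,\ldots,f_m)$, and $f_1\cdots f_m$ for the composite in $C$. We write $\one^i$ for a path of $i$ edges that are identities of $C$, and $\emptyset$ for an empty path. Lemma \ref{subst}, with $B$ consisting of two paths with common ends, gives the following rule.
\begin{itemize}
\item[$(*)$] Let $(m,n)\in\Sigma$, and let $w:F_1\cdots F_m\Ra G_1\cdots G_n$ be a $2$-cell of $Q^*$, where the $F_i$ and $G_j$ are possibly empty paths. Then $Q$ contains the generator with value $\ve w$ from $(\ve F_1,\ldots,\ve F_m)$ to $(\ve G_1,\ldots,\ve G_n)$.
\end{itemize}

Write $F\leadsto_zG$ if $Q^*$ has a $2$-cell $F\one^i\Ra G\one^j$ with value $z$, for some $i,j\geq 0$. We omit $z$ when it is an identity. By whiskering we can increase $i$ and $j$ together. Hence these relations can be composed, and their values compose.

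Fix $(m_0,n_0)\in\Sigma$ with $m_0,n_0\geq 1$. For a $2$-cell $z:f\Ra g$ of $C$, the generator
\begin{equation}\label{padded}
\bigl(z,\ (f)\one^{m_0-1},\ (g)\one^{n_0-1}\bigr)
\end{equation}
is in the image of $Nz$, and so in $Q$. Thus $(f)\leadsto_z(g)$.

Let $p=(z,F,G)$ be a $2$-generator, with $F=(f_1,\ldots,f_m)$ and $G=(g_1,\ldots,g_n)$.

{\em Case $m,n\geq 1$.} Applying $(*)$ to the identities of $F$ and $G$, we get the first and the last step of
\[ F\leadsto(f_1\cdots f_m)\leadsto_z(g_1\cdots g_n)\leadsto G. \]
So there is a $2$-cell $F\one^i\Ra G\one^j$ with value $z$. Put the extra edges into the last blocks $F_m$ and $G_n$. Then $(*)$ gives $p\in Q$.

{\em Case $m=0$, $n\geq 1$.} We have $(g_1\cdots g_n)\leadsto G$. This is trivial for $n=1$. For $n\geq 2$, apply $(*)$ to the pair $(m',n')$ from (A3) and to the identity of a path $(f,g)$. This gives $(fg)\leadsto(f,g)$, which we use repeatedly on the last edge. Hence there is a $2$-cell $\one^i\Ra G\one^j$ with value $z$, and we may assume that $n$ divides $i$. By $(*)$ there is a thin generator $\emptyset\Ra\one^n$ in $Q$. Using copies of it we get a $2$-cell $\emptyset\Ra G\one^j$ with value $z$. By $(*)$, $p\in Q$.

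{\em Case $m\geq 1$, $n=0$.} This is dual to the previous case, and uses (A4).

{\em Case $m=n=0$.} By (A2) and $(*)$, $Q$ has thin generators $\emptyset\Ra\one^k$ and $\one^l\Ra\emptyset$ for some $k,l\geq 1$. Let $i$ be a large multiple of $kl$. Apply to $\one^i$, one after another, $l$ generators $\one^{m_0}\Ra\one^{n_0}$ of the form (\ref{padded}), the first with value $z$ and the others thin. We get a $2$-cell $\one^i\Ra\one^j$ with value $z$, where $j=i+l(n_0-m_0)$ is divisible by $l$. Composing it with thin cells $\emptyset\Ra\one^i$ and $\one^j\Ra\emptyset$ and using $(*)$, we obtain $p\in Q$.
\end{proof}

\begin{theorem}\label{dim2}
Suppose either that $d=2$ and $J$ is any class, or that $d>2$ and $J$ consists of the globular generators and some $2$-generators. Then $J$ is monadic iff $\Sigma(J)$ is admissible.
\end{theorem}

\begin{proof}
{\em Sufficiency.} All generators of $NC$ of dimension greater than $2$ are globular. So Lemmas \ref{sat} and \ref{low} give condition 3 of Theorem \ref{criterion}. For $d>2$ they give conditions 1 and 2 as well.

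Let $d=2$, and fix $(m_0,n_0)\in\Sigma(J)$ with $m_0,n_0\geq 1$. Let $\theta$ be the globular sum of a zigzag $Z$. The $2$-generators of $\theta$ form disjoint finite chains. So we can give each $1$-generator $f$ of $\theta$ a length $\ell(f)\geq\max(m_0,n_0)$ in such a way that $\ell(g)=\ell(f)-m_0+n_0$ for every $2$-generator $f\Ra g$. We replace the globes of $Z$ as follows:
\begin{enumerate}
\item a $0$-globe is left unchanged;
\item a $1$-globe $f$ is replaced by a path of length $\ell(f)$;
\item a $2$-globe $f\Ra g$ is replaced by a generator of shape $A_{m_0,n_0}$, whiskered on the right by a path of length $\ell(f)-m_0$.
\end{enumerate}
In the last case the source and the target are paths of lengths $\ell(f)$ and $\ell(g)$. So we obtain a zigzag $Z'$ in $\Poly_J$.

The diagram $Z$ is a retract of $Z'^*$. The section sends each generator to the cell that replaced it. The retraction sends each $2$-generator to the one it replaced, the first edge of the path replacing $f$ to $f$, and the other edges to identities. In particular, condition 1 holds. The functors $X\mapsto X^*$ and $X\mapsto K(X^*)$ preserve colimits, so $K$ preserves the colimit of $Z'^*$. A retract of a colimiting cocone is colimiting. Hence $K$ preserves the colimit of $Z$, which is condition 2.

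{\em Necessity.} If $d>2$, then (A1) holds because $A_{1,1}\in J$. If $d=2$, Theorem \ref{criterion} gives a surjection $X^*\to D_2$ with $X$ in $\Poly_J$. Some $2$-generator is sent to the top cell. Its source and target are non-empty paths, so (A1) holds.

Suppose that one of the other conditions fails. By duality we may assume that we are in one of the two cases below. In each we construct a proper saturated $Q\subseteq NC$ by deleting some $2$-generators with empty source. These occur in the boundary of no generator, so $Q$ is a subpolygraph. Note that a $2$-generator of $ND_n$ with empty source is thin, and all edges of its target are identities. We shall delete no generator with these two properties, so $Q$ contains the images of all the maps $Nc$. To see that $Q$ is closed, we take $\varphi:X^*\to Q^*$ and a $2$-generator $q$ of $X$ with empty source, and check that $(\ve\varphi)^\sharp q$ has not been deleted.

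{\em Case 1: $(0,0)\in\Sigma(J)$, and $(0,n)\notin\Sigma(J)$ for all $n\geq 1$.} Let $C$ have one object, one $1$-cell, and the group $\mathbb{Z}/2$ of $2$-cells. Delete the generator of shape $A_{0,0}$ that is not thin. Write $\varphi q$ as a composite of whiskered generators. Its source is empty. By induction, every factor is a generator of shape $A_{0,0}$ and all intermediate paths are empty. These generators lie in $Q$, so they are thin. Hence $\varphi q$ is thin, as required.

{\em Case 2: {\rm (A3)} fails.} Let $C$ be the group $\mathbb{Z}/2=\{1,\tau\}$, with one object and only identity $2$-cells. Delete the generators with empty source whose target has an edge $\tau$. There is such a generator, with target $(\tau,\tau)\one^{n-2}$. Write $\varphi q$ as a composite of whiskered generators. A generator of $Q$ with empty source creates only identity edges. Any other generator has at most one edge in its target, and that edge is the product of the edges in its source. By induction, all edges in the target of $\varphi q$ are identities. So the same holds for the target of $(\ve\varphi)^\sharp q$, as required.

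In both cases $J$ is not monadic, by Theorem \ref{criterion} and Lemma \ref{sat}.
\end{proof}

{\em Example.} The globes together with $A_{0,2}$ form a class that is not monadic. It becomes monadic when we add either $A_{1,2}$ or $A_{2,2}$. So among the classes containing the globes, the monadic ones are not closed under subclasses, superclasses or intersections.

\section{Shapes of dimension three}\label{sec-three}

In this section $3\leq d\leq\omega$.

\begin{theorem}\label{undec}
There is no algorithm which, given finitely many generators of $\cT$ of dimension at most $3$, decides whether the least class containing them and the globes is monadic.
\end{theorem}

By \cite{P}, there is a semigroup $H$ with undecidable word problem, presented by letters $c_1,\ldots,c_k$ and finitely many relations $l_j=r_j$ between non-empty words. For non-empty words $u,v$ we shall write down a class $J=J(u,v)$ that is monadic iff $u=v$ in $H$. The idea is that a certain cell $\kappa$ allows all the conversions we need, but $\kappa$ can be created only by rewriting $u$ into $v$.

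We work in $\cT^*$. Let $\gamma=A_{1,1}$ and $\kappa=A_{0,0}$, and let $o$ be the identity $2$-cell of the empty path. For a $2$-cell $x:1\Ra 1$ put
\[ x^\circ=A_{0,1}*_1x*_1A_{1,0}\ :\ 0\Ra 0. \]
Encode letters and words as $2$-cells $1\Ra 1$ by
\[ e(c_i)=A_{1,i+1}*_1A_{i+1,1},\qquad e(ww')=e(w)*_1e(w'). \]
Let $\Lambda$ be the finite set consisting of $o$, $\kappa$, $\gamma$, $\gamma^\circ$, $e(u)^\circ$, $e(v)^\circ$ and all the $e(l_j)$ and $e(r_j)$. The class $J$ consists of the globular generators, the $2$-generators just mentioned, and the following $3$-generators:
\begin{description}
\item[(S1)] $\sh{e(l_j)}{e(r_j)}$ and $\sh{e(r_j)}{e(l_j)}$, for all $j$;
\item[(S2)] $\sh{o}{e(u)^\circ}$ and $\sh{e(v)^\circ}{\kappa}$;
\item[(S3)] $\sh{\kappa*_0x}{y}$, for all parallel $x,y\in\Lambda$;
\item[(S4)] $\sh{o}{o}$.
\end{description}
Theorem \ref{undec} follows from the next two lemmas.

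\begin{lemma}
If $u=v$ in $H$, then $J$ is monadic.
\end{lemma}

\begin{proof}
Let $S=NC$ and let $Q\subseteq S$ be saturated. The set $\Sigma(J)$ is admissible, so $S_{\leq 2}\subseteq Q$ by Lemma \ref{low}. The generators of dimension greater than $3$ are globular. So we only have to show that a non-globular $3$-generator $p=(z,x,y)$ is in $Q$.

Let $a=s_0p$. The map $Na:J\to S$ lands in $Q$. Denote the images of $\kappa$, $A_{0,1}$ and $A_{1,0}$ by $\kappa_a$, $\cup_a$ and $\cap_a$; they are thin. Since $u=v$ in $H$, the generators (S1) and (S2) give a $3$-cell
\[ o\RRa e(u)^\circ\RRa e(v)^\circ\RRa\kappa \]
of $J^*$. Its image is a thin $3$-cell $\chi$ of $Q^*$, from the double identity on $a$ to $\kappa_a$.

The source and the target of $x$ are either both single edges (case I) or both empty (case II). For a $2$-cell $r$ of $S^*$ parallel to $x$, put
\[ \hat r=[\ve r]\ \mbox{ in case I},\qquad \hat r=\cup_a*_1[\ve r]*_1\cap_a\ \mbox{ in case II}. \]
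Then $\hat r$ is parallel to $r$, has the same value, and has shape $\gamma$ or $\gamma^\circ$.

{\em Claim.} Each of the triples $(1_{\ve r},r,\hat r)$ and $(1_{\ve r},\kappa_a*_0\hat r,r)$ is in $Q$, provided that its shape is in $J$.

To prove the Claim, form $B$ from $S_{\leq 2}$ by adding a new $2$-generator $\kappa'$ of shape $\kappa$ at $a$, and the following further generators. In case I, add a $2$-generator $h$ parallel to $r$, and put $r'=h$. In case II, add a loop $f$ at $a$ and $2$-generators $\cup':\emptyset\Ra f$, $h:f\Ra f$, $\cap':f\Ra\emptyset$, and put $r'=\cup'*_1h*_1\cap'$. Let $\pi$ and $\sigma$ be the inclusions on $S_{\leq 2}$. Let $\pi$ send $h,\kappa',f,\cup',\cap'$ to $[\ve r],\kappa_a,[1_a],\cup_a,\cap_a$, respectively. Let $\sigma$ send $h$ to $r$, and the other new generators to identities. Then
\[ \ve\sigma=\ve\pi^*,\qquad \pi^*r'=\hat r,\qquad \sigma r'=\sigma(\kappa'*_0r')=r. \]
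Lemma \ref{subst}, with $w=1_r$, proves the Claim.

We have $|y|\in\Lambda$, and $|x|$ is in $\Lambda$ or in $\kappa*_0\Lambda$. If $|x|\in\Lambda$, put $x_1=\kappa_a*_0x$; otherwise put $x_1=x$. Note that $\hat x_1=\hat x$. Consider the $3$-cell
\[ x\ \RRa\ x_1\ \RRa\ \hat x\ \RRa\ \hat y\ \RRa\ \kappa_a*_0\hat y\ \RRa\ y. \]
The first step is $\chi*_0x$ or an identity, and the fourth is $\chi*_0\hat y$. The second and the fifth are thin generators of shape (S3), which lie in $Q$ by the Claim. The third is the globular generator $[z]$, whiskered by $\cup_a$ and $\cap_a$ in case II. So the composite is a $3$-cell $x\RRa y$ of $Q^*$ with value $z$. Lemma \ref{subst}, with $B=S_{\leq 2}$, gives $p\in Q$. By Corollary \ref{globcrit}, $J$ is monadic.
\end{proof}

\begin{lemma}
If $u\neq v$ in $H$, then $J$ is not monadic.
\end{lemma}

\begin{proof}
Let $M$ be $H$ with a unit adjoined. Consider the $2$-category with one object whose $1$-cells are the natural numbers and whose $2$-cells $m\Ra n$ are the relations from $M^m$ to $M^n$. Here $*_1$ is the composition of relations and $*_0$ is their cartesian product. Both operations are monotone, and both give the empty relation when one argument is empty. Define a $2$-functor $\rho$ from $(J_{\leq 2})^*$ to this $2$-category as follows:
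\begin{enumerate}
\item $\rho(\gamma)$ is the identity and $\rho(\kappa)$ is the empty relation;
\item $\rho(A_{0,1})$ is the subset $\{1\}$ of $M$, and $\rho(A_{1,0})$ is the subset $\{u\}$;
\item $\rho(A_{1,i+1})$ is the function $h\mapsto(hc_i,1,\ldots,1)$, and $\rho(A_{i+1,1})$ is the first projection.
\end{enumerate}
Then $\rho(e(w))$ is the right multiplication by $w$. Hence $\rho(e(u)^\circ)=\rho(o)$ is non-empty, while $\rho(e(v)^\circ)$ is empty. For a generator $\sh{x}{y}$ of type (S3), $\rho(x)$ is empty. For every other $3$-generator $\sh{x}{y}$ of $J$ we have $\rho(x)=\rho(y)$. So $\rho(x)\subseteq\rho(y)$ for every $3$-cell $x\RRa y$ of $J^*$.

{\em Claim.} In a composite $o=x_0\RRa x_1\RRa\cdots\RRa x_l=o$ of whiskered $3$-generators of $J$, only the generator $\sh{o}{o}$ occurs.

Indeed, all the $\rho(x_i)$ contain $\rho(o)$, so they are non-empty. Hence no generator of type (S3) occurs. Each remaining generator other than $\sh{o}{o}$ has a $2$-generator in its target. Suppose that one of these occurs, and take the last step in which this happens. The later steps do not change the $2$-cell. So $x_l=o$ contains a $2$-generator, which is absurd. This proves the Claim.

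Let $C$ have one cell in each of the dimensions $0,1,2$, the group $\mathbb{Z}/2$ of $3$-cells, and only identities above. Obtain $Q$ from $NC$ by deleting the generator of shape $\sh{o}{o}$ that is not thin. The generators of higher dimension are globular, so $Q$ is a subpolygraph. It contains all globular generators.

Let $\varphi:X^*\to Q^*$, and let $q$ be a generator of $X$ of shape $\sh{o}{o}$. By (F3), the source and the target of $q$ are double identities, and so are those of $\varphi q$. By the Claim, $\varphi q$ is an identity or a composite of whiskered generators of shape $\sh{o}{o}$. These generators lie in $Q$, so they are thin, and hence $\varphi q$ is thin. Thus $(\ve\varphi)^\sharp$ lands in $Q$, and $Q$ is closed. By Corollary \ref{globcrit}, $J$ is not monadic.
\end{proof}

\section{Appendix: polygraphs}

A $0$-polygraph is a set. An $n$-polygraph $X$ consists of an $(n-1)$-polygraph $X_{<n}$ and a set of $n$-generators, whose sources and targets are parallel $(n-1)$-cells of $(X_{<n})^*$. The $n$-category $X^*$ is obtained by adjoining these generators freely. An $\omega$-polygraph is a compatible sequence of $n$-polygraphs. A $d$-functor out of $X^*$ is specified, dimension by dimension, by images of the generators that have the right sources and targets. A morphism of polygraphs is a $d$-functor that sends generators to generators.

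We use the following standard facts. They can be found in \cite[Sections 4 and 5]{Ma}; see also \cite{ABG}, \cite[Section 1.2]{He} and \cite[Proposition 2.5]{G}.
\begin{description}
\item[(F1)] $\Poly$ is complete and cocomplete. A morphism $Q\to X$ is a monomorphism iff it is injective on generators, and then $Q^*\to X^*$ is injective. We use this tacitly when we speak of subpolygraphs.
\item[(F2)] For $n\geq 1$, every $n$-cell of $X^*$ is an identity or a $*_{n-1}$-composite of whiskered $n$-generators. A whiskered $n$-generator is a composite of one $n$-generator with cells of lower dimension. The number of $n$-generators in an $n$-cell is well defined and additive under composition, and it is zero exactly for identities.
\item[(F3)] The generators of $X$ are the indecomposable cells of $X^*$. These are the non-identity cells that cannot be written as $x*_ky$ unless $x$ or $y$ is an iterated identity on a $k$-cell. Together with (F2), this shows that morphisms of polygraphs reflect identities and generators.
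\end{description}

\end{document}
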